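\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\underline{c}}
\newcommand{\ch}{\overline{c}}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{\bf Cutoff Monitoring in a Changing Environment with General Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal decides when to monitor a hidden state that switches between high and low risk. Che, Kim, and Mierendorff show that a belief cutoff is optimal when her only data are conclusive detections produced by monitoring. We show that a cutoff is optimal for every finite combination of Poisson and Brownian signals, even when data also arrive without monitoring and monitoring changes the evolution of the state. The cutoff is monotone in the cost of monitoring, so the problem is Whittle indexable. In discrete time the same conclusions hold for arbitrary signals and every discount factor, provided the state is persistent. This proves the threshold conjecture of Meshram, Manjunath, and Gopalan for persistent states. We also show that their conjecture is false without persistence.
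\end{abstract}

\section{Introduction}

Enforcement data are rarely conclusive. A fraud screen flags honest transactions, an emissions sensor gives noisy readings, and a clean audit is only suggestive evidence of compliance. Some data, such as complaints, arrive whether or not anyone is looking. Monitoring may also change the environment, as when an inspection leads to a repair. A regulator facing all of these complications would like to know whether she can still follow a simple rule: monitor when the assessed risk exceeds a threshold.

\citet{CKM} (henceforth CKM) give such a rule for a stark technology. The hidden state follows a two-state Markov chain that monitoring does not affect. Only monitoring produces data, and a detection proves that risk is high. Their main theorem shows that the optimal policy has a cutoff, locates the cutoff, and shows that it rises with the cost of monitoring. Because every detection resets the belief to one, their value function solves an ordinary differential equation with a single unknown boundary value. That reduction is lost once an alarm can be false.

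Our aim is to determine how far the cutoff rule extends. The answer is not obvious, since the value of information is not monotone in the belief. The principal might monitor at a low belief in order to learn, stop at an intermediate one, and resume at a high one. We obtain three results.

First, this never happens in continuous time (Theorem~\ref{thm:ct}). Each action may have its own payoffs, switching rates, and Poisson and Brownian signals. Monitoring need not even be the more informative action. Every optimal policy is a cutoff policy, and the cutoff is continuous and nondecreasing in the cost.

Second, the cutoff rule holds in every discounted discrete-time problem with two hidden states and two actions, provided the state is persistent (Theorem~\ref{thm:dt}). Signals, payoffs, and the discount factor are unrestricted. The cutoff is unique and strictly increasing in the cost.

Finally, persistence cannot be dropped (Proposition~\ref{prop:counter}). If the state tends to alternate, the optimal action can switch three times as the belief rises, even with a binary signal and transitions that do not depend on the action.

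\subsection*{Related Literature}

For a fixed state, cutoff rules are known for Brownian signals \citep{BH}, conclusive and inconclusive Poisson news \citep{KRC,KR}, and L\'evy signals \citep{CS}. CKM, the closest paper to ours, treat a changing state with conclusive news. They also introduce passive learning, but use it only to compare the myopic and static policies.

In discrete time the problem is known as a hidden Markov restless bandit. \citet{LZ} solve the case of perfect observation. \citet{MMG} allow noisy binary signals and action-dependent transitions. For persistent states they prove that a cutoff is optimal when the autocorrelations are at most $1/5$, and they prove indexability when, in addition, the discount factor is below $1/3$. Their Conjecture~1 asserts that a cutoff is always optimal. For conclusive detections, \citet{LWZ} obtain both properties under weaker bounds on the discount factor. \citet{NM} verifies sufficient conditions for that model on several ranges of thresholds and leaves the remaining range open. \citet[Conjecture~1]{Mate} conjecture that a single threshold suffices when activation reveals a persistent state and changes its transitions. Theorem~\ref{thm:dt} settles these questions for persistent states under discounting. It does not use the supermodularity conditions of the classical monotonicity results \citep{Albright,Krish}.

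Two related threshold theorems concern beliefs that move deterministically given the actions. \citet{DS} treat the scalar Kalman filter, and \citet{Li} proves Ross's conjecture on search for a target moving between two sites. Both draw on combinatorics on words, which we do not use.

Our proof borrows several devices. Exchanging the order of two experiments goes back at least to \citet{Feldman}. Representing a value through the running minimum of an index is familiar from the theory of the Gittins index \citep{Weber,BEK}. The passage to continuous time uses smoothing in the spirit of \citet{Krylov} and weak convergence as in \citet{KD}. The new steps are Lemmas~\ref{lem:inter} and~\ref{lem:ladder}.

\section{The Model}\label{sec:model}

\subsection{The Hidden State and Payoffs}

Time is continuous, and the state $\omega_t\in\{H,L\}$ is hidden. Let $p$ denote the belief that the state is $H$. We identify $p$ with the row vector $(p,1-p)$, and a column vector $u=(u_H,u_L)^\top$ with the affine function $u(p)=pu_H+(1-p)u_L$.

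The principal can monitor ($i=1$) or not ($i=0$). Under action $i$, the state moves from $L$ to $H$ at rate $\rho^i_L\ge0$ and from $H$ to $L$ at rate $\rho^i_H\ge0$. Let $Q_i$ be the corresponding generator matrix. The flow payoff is $u_i(p)-ci$, where $u_0,u_1\in\mathbb R^2$ are arbitrary and $c\in\mathbb R$ is the cost of monitoring. The discount rate is $r>0$.

Taking action $i$ forever yields the affine payoff $A_i=(rI-Q_i)^{-1}(u_i-ci\one)$. Let $D$ be the value of $A_1-A_0$ at $c=0$. If $D_H=D_L$, the larger of $A_0$ and $A_1$ solves the Bellman equation, and a constant action is optimal. We set this case aside and label the states so that
\begin{equation}\label{eq:label}
D_H>D_L .
\end{equation}
Thus $A_1-A_0$ is strictly increasing in $p$ for every $c$.

\subsection{Data and Belief Dynamics}

Under action $i$, alarms of types $k=1,\dots,K$ arrive at rates $\lambda^i_{\omega k}\ge0$ in state $\omega$. The principal also sees a Brownian signal with signal-to-noise ratio $\sigma_i\ge0$. An alarm of type $k$ has expected rate $\lambda^i_k(p)=p\lambda^i_{Hk}+(1-p)\lambda^i_{Lk}$ and moves the belief to $j^i_k(p)=p\lambda^i_{Hk}/\lambda^i_k(p)$. The belief therefore has generator
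\[
\mathcal L_iF=f_iF'+\tfrac12\sigma_i^2p^2(1-p)^2F''+\sum_k\lambda^i_k(p)\big[F(j^i_k(p))-F(p)\big],
\]
where
\[
f_i(p)=\rho^i_L(1-p)-\rho^i_Hp-p(1-p)\sum_k(\lambda^i_{Hk}-\lambda^i_{Lk}).
\]
An intensity $y\in[0,1]$ splits the instant between the two actions. We write $\mathcal L_y=y\mathcal L_1+(1-y)\mathcal L_0$ and $f(p,y)=yf_1(p)+(1-y)f_0(p)$.

A \emph{policy} is a progressively measurable intensity $y_t$, together with an adapted c\`adl\`ag belief process $p_t\in[0,1]$ on some filtered probability space, such that
\begin{equation}\label{eq:mart}
F(p_t)-\int_0^t\mathcal L_{y_h}F(p_h)\,dh\quad\text{is a martingale for every }F\in C^2[0,1].
\end{equation}
This is our admissibility requirement. Policies need not be Markov. Given the prior $p_0$, the principal maximizes
\[
\EE\int_0^\infty e^{-rt}\big[y_t(u_1(p_t)-c)+(1-y_t)u_0(p_t)\big]\,dt .
\]

CKM's model with exogenous infractions has $Q_0=Q_1$, $u_0=0$, and $u_1(p)=p\lambda x$, where $\lambda x$ is the infraction rate. There is one alarm type, with $\lambda^1_H=\lambda x$, and all other signal parameters are zero. Their passive learning corresponds to $\lambda^0_H=w\lambda x$ with $w\in(0,1)$.

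\subsection{Periodic Monitoring}

We also study the discrete-time problem with discount factor $\beta\in(0,1)$ and period payoffs $u_i(p)-ci$. Under action $i$ in state $\omega$, the signal $\xi$ and the next state $\omega'$ have joint law $M_i(\xi)_{\omega\omega'}\,\eta_i(d\xi)$. Here $\eta_i$ is a reference probability on an arbitrary signal space. Every signal structure can be written in this way.

We regard $M_i$ as a random nonnegative $2\times2$ matrix under $\eta_i$, and write $E$ for expectations under reference probabilities. The transition matrix is $P_i=EM_i$, and the next belief is proportional to $(p,1-p)M_i$. The state is \emph{persistent} if
\[
\det M_i\ge0\quad\text{almost surely, for }i=0,1 .
\]
This says that a higher prior leads to a weakly higher next belief after any given signal. In the usual models the signal is generated by the current state alone or by the next state alone, so $M_i$ is the product of $P_i$ and a diagonal matrix. Persistence then holds for every signal structure as soon as $(P_i)_{HH}\ge(P_i)_{LH}$.

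We now put $A_i=(I-\beta P_i)^{-1}(u_i-ci\one)$, define $D$ as before, and again adopt \eqref{eq:label}. Let $V_i(p)$ be the payoff from taking action $i$ once and continuing optimally. Let $V=\max\{V_0,V_1\}$, and let $\Delta=V_1-V_0$ be the advantage of monitoring.

\section{Analysis of Optimal Monitoring}

\subsection{The Optimal Policy}

Our main result imposes no condition on the parameters of the continuous-time model.

\begin{thm}\label{thm:ct}
Let $\cl=[(rI-Q_0)D]_L$ and $\ch=[(rI-Q_1)D]_H$. There is a continuous nondecreasing function $\hat p:\mathbb R\to[0,1]$, equal to $0$ for $c\le\cl$ and to $1$ for $c\ge\ch$, such that the following hold for every cost and every prior.
\begin{enumerate}[label=(\roman*)]
\item An optimal policy exists.
\item Every optimal policy satisfies, almost surely and for almost every $t$,
\[
y_t=\begin{cases}1&\text{if }p_t>\hat p(c),\\0&\text{if }p_t<\hat p(c).\end{cases}
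\]
\item If $\sigma_0=\sigma_1=0$, it also satisfies $f(\hat p(c),y_t)=0$ for almost every $t$ with $p_t=\hat p(c)$.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix~\ref{app:ct}.\end{proof}

A state that evolves in continuous time is automatically persistent. We use this fact to derive Theorem~\ref{thm:ct} from its discrete-time counterpart.

\begin{thm}\label{thm:dt}
In the periodic problem, suppose the state is persistent. Let $\cl=[(I-\beta P_0)D]_L$ and $\ch=[(I-\beta P_1)D]_H$. Then $\cl<\ch$. Always monitoring is optimal if $c\le\cl$, and never monitoring is optimal if $c\ge\ch$. For each $c\in(\cl,\ch)$ there is a cutoff $\hat p(c)\in(0,1)$ such that
\[
\Delta(p)<0\ \text{ for }p<\hat p(c),\qquad \Delta(p)>0\ \text{ for }p>\hat p(c).
\]
Moreover, $\hat p$ is a continuous, strictly increasing map of $(\cl,\ch)$ onto $(0,1)$.
\end{thm}
\begin{proof}See Appendix~\ref{app:dt}.\end{proof}

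To see the idea, fix a belief $s$ and consider two spells. In one, the principal monitors until her belief falls below $s$. In the other, she rests until her belief is at least $s$. Signals shift log-odds, and state transitions shrink differences in log-odds. If the two realized spells are placed one after the other, the later one therefore counts for more. Monitoring and then resting ends at a weakly higher belief than resting and then monitoring.

Together with the convexity of $V$, this comparison implies that the average regret from a monitoring spell grows as $s$ falls below the cutoff. A second monitoring region therefore cannot appear as the cost varies. By symmetry, neither can a second resting region. The argument never ranks the informativeness of the two actions.

\subsection{False Alarms}

The three cases of CKM survive when detections are inconclusive. Suppose $Q_0=Q_1$ with positive switching rates, $u_0=0$, and $u_1$ is strictly increasing. Let the only signal be an alarm that arrives under monitoring at rates $\lambda_H>\lambda_L\ge0$. Let $\pi_1<\pi_0$ be the zeros of $f_1$ and $f_0$ in $(0,1)$. Define the myopic cutoff by $u_1(\hat p_M)=c$, and suppose $\hat p_M\in(0,1)$.

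\begin{cor}\label{cor:false}
If $\hat p_M\le\pi_1$, then $\hat p=\hat p_M$. Otherwise $\pi_1<\hat p<\hat p_M$.
\end{cor}
\begin{proof}
Scale the flow payoff to $y(p-\hat p_M)$. Since $\EE p_t$ does not depend on the policy, the gain over permanent monitoring is
\[
\Gamma=\EE\int_0^\infty e^{-rt}(1-y_t)(\hat p_M-p_t)\,dt .
\]
Alarms raise the belief, and the drift is positive below $\pi_1$ under any intensity.

Let $\hat p_M\le\pi_1$. From a prior in $(\hat p,\hat p_M)$, an optimal policy would monitor forever, although a brief pause gives $\Gamma>0$. From a prior in $(\hat p_M,\hat p)$, it would begin with a pause while the belief never falls below $\hat p_M$, giving $\Gamma<0$. Both intervals must therefore be empty.

Let $\hat p_M>\pi_1$ and $p_0=1$. Monitoring fully above some $a\in(\pi_1,\min\{\hat p_M,\pi_0\})$ and setting the drift to zero at $a$ gives $\Gamma>0$. An optimal policy would give $\Gamma=0$ if $\hat p\le\pi_1$, and $\Gamma\le0$ if $\hat p_M\le\hat p\le\pi_0$. It remains to exclude the case $\hat p>\pi_0$ and $\hat p\ge\hat p_M$. The value then vanishes on $[0,\hat p)$, and hence at $\hat p_M$ by continuity. But monitoring for a time $h$ from $\hat p_M$ loses only $O(h^2)$. With probability of order $h$ it yields an alarm, after which the value is bounded away from zero. This is a contradiction.
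\end{proof}

As $c$ rises, the cutoff passes through three ranges. For $\hat p\le\pi_1$, monitoring eventually becomes permanent. For $\pi_1<\hat p<\pi_0$, Theorem~\ref{thm:ct}(iii) shows that the principal freezes her belief at the cutoff with an interior intensity until the next alarm. For $\hat p\ge\pi_0$, she stops for good once the belief reaches the cutoff.

\subsection{The Role of Persistence}

Consider the periodic problem with $u_0=0$ and $u_1(p)=p$, in which the state switches in every period under either action. Resting yields no signal. Monitoring yields an alarm with probability $66/91$ if the current state is $H$, and with probability $55/91$ if it is $L$.

\begin{prop}\label{prop:counter}
In this example, for every $\beta$ close enough to $1$, there are a cost $c\in(0,1)$ and beliefs $0<p'<p''<1$ such that
\[
\Delta(0)<0,\qquad\Delta(p')>0,\qquad\Delta(p'')<0,\qquad\Delta(1)>0 .
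\]
\end{prop}
\begin{proof}See Appendix~\ref{app:counter}.\end{proof}

After an affine change of payoffs, the example belongs to the class of \citet{MMG}, so it refutes their Conjecture~1. The inequalities are strict, so they survive when the switching probabilities are slightly below one.

The reason for the failure is that the principal is learning whether risk is high in odd or in even periods. She can test this in either kind of period, and the two tests are skewed in opposite directions. The test available when current risk looks lower can be the more useful one.

\section{Discussion}

\subsection{Multiple Arms}

CKM use their cutoff to define a \citet{Whittle} index for allocating capacity across targets. Our results make this index available when the targets have different data technologies. Under Theorem~\ref{thm:dt}, the index is the continuous, strictly increasing function $\hat p^{-1}$. Under Theorem~\ref{thm:ct}, it is $\mathcal I(p)=\min\{c:\hat p(c)\ge p\}$ for $p>0$. This is again strictly increasing, because $\hat p$ is continuous. Among identical targets, the index policy therefore selects those with the highest beliefs.

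\subsection{Comparative Statics}

Two features of CKM's special case are not extended here. In continuous time we prove only weak monotonicity of the cutoff in $c$, which is what indexability requires. We also make no claim about how the cutoff responds to the signal technology, whereas CKM show that it falls with the infraction rate.

\section{Conclusion}

The cutoff rule of CKM does not depend on conclusive evidence, on the absence of passive learning, or on exogenous state transitions. With two states and two actions, it follows from persistence alone, and it can fail without persistence. Their analysis of deterrence starts from the principal's best response to a fixed infraction rate. Theorem~\ref{thm:ct} supplies that best response for noisy monitoring technologies, and the equilibrium analysis for such technologies is a natural next step.

\appendix

\section{Proof of Theorem~\ref{thm:dt}}\label{app:dt}

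After fixing notation, we argue in three steps.
\begin{enumerate}
\item \textbf{Interchange two spells.} Section~\ref{sec:inter} proves a lemma about convex functions and persistent matrices.
\item \textbf{Show that a weak cutoff is strict.} Section~\ref{sec:strict} shows that if some cutoff policy is optimal, the principal is indifferent only at the cutoff.
\item \textbf{Vary the cost.} Section~\ref{sec:vary} uses this strictness to carry the cutoff property to all costs, and to show that the cutoff moves monotonically.
\end{enumerate}

\subsection{Preliminaries}

We extend each function $F$ on $[0,1]$ to row vectors $q\in\mathbb R^2_+$ by homogeneity of degree one. For a nonnegative matrix $N$, put $F^N(q)=F(qN)$. If $F$ is convex, so is $F^N$.

Let $F$ be a difference of convex Lipschitz functions, and let $F'$ be its right derivative (its left derivative at $p=1$). The tangent at $p$ is the column vector $\nabla F(p)$ with entries
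\[
\partial_HF=F+(1-p)F',\qquad \partial_LF=F-pF' .
\]
If $F$ is convex, then $\partial_LF$ is nonincreasing and $\partial_HF$ is nondecreasing, with Stieltjes measure $(1-p)\,dF'$.

Call a matrix $N$ \emph{persistent} if its entries and its determinant are nonnegative. Products of persistent matrices are persistent. For $N\ne0$, let $p\cdot N$ be the belief proportional to $(p,1-p)N$, extended by continuity to $p\in\{0,1\}$. Put $p\cdot0=p$, and write $\ell(p)=\log\frac p{1-p}$. We use two facts about persistent matrices.
\begin{enumerate}[label=(N\arabic*)]
\item The map $p\mapsto p\cdot N$ is nondecreasing. Unless it is identically $0$ or identically $1$, it maps $(0,1)$ into itself and does not increase distances measured by $\ell$.
\item $\nabla F^N(p)=N\,\nabla F(p\cdot N)$ for $p\in(0,1)$.
\end{enumerate}
Both are trivial if $N=0$. If $N$ has rank one, the map is constant and $F^N$ is linear, and both again follow. If $\det N>0$, then (N2) is the chain rule, and (N1) holds because in log-odds the map has derivative
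\[
\frac{N_{HH}e^\ell}{N_{HH}e^\ell+N_{LH}}-\frac{N_{HL}e^\ell}{N_{HL}e^\ell+N_{LL}}\in(0,1].
\]

The value $V$ is a supremum of affine functions with uniformly bounded coefficients. It is therefore convex and Lipschitz in $p$. It is also Lipschitz in $c$, and it is the unique bounded solution of
\[
V=\max\{V_0,V_1\},\qquad V_i=u_i-ci+\beta EV^{M_i}.
\]
Define the gain over a constant action and the one-period regret by
\[
W_i=V-A_i\ge0,\qquad R_i=V-V_i=W_i-\beta EW_i^{M_i}\ge0 .
\]
Then $\min\{R_0,R_1\}=0$ and $\Delta=R_0-R_1$.

Let $\Pi^i_n$ be $\beta^n$ times the product of the first $n$ terms of a sequence of independent copies of $M_i$. Put $\Pi^i_0=I$ and $\Pi^i_\infty=0$. For every stopping time $\tau$, telescoping gives
\begin{equation}\label{eq:tele}
W_i-EW_i^{\Pi^i_\tau}=E\sum_{n<\tau}R_i^{\Pi^i_n}.
\end{equation}
At belief $p$ the right side equals $\EE^i_p\sum_{n<\tau}\beta^nR_i(p_n)$, where $\EE^i_p$ is the principal's expectation when she always takes action $i$. Since $\sum_nE\|\Pi^i_n\|<\infty$, such sums may be differentiated term by term. If $\tau\ge1$, the row sums of $E\Pi^i_\tau$ are at most $\beta$.

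Exchanging the labels of both the states and the actions preserves persistence and \eqref{eq:label}. Each statement about $R_1$ therefore has a \emph{mirror image} about $R_0$.

The first lemma does not use persistence.

\begin{lem}\label{lem:ends}
We have $\cl<\ch$. If $c\ge\ch$, then $V=A_0$ and $\Delta=(I-\beta P_1)D-c$. If $c\le\cl$, then $V=A_1$ and $\Delta=(I-\beta P_0)D-c$. In both cases $\Delta$ is affine and strictly increasing. If $\cl<c<\ch$, then $\Delta(0)<0<\Delta(1)$.
\end{lem}
\begin{proof}
For each $i$, \eqref{eq:label} gives
\[
[(I-\beta P_i)D]_L\le(1-\beta)D_L<(1-\beta)D_H\le[(I-\beta P_i)D]_H .
\]
The function $A_0$ solves the Bellman equation if and only if $(I-\beta P_1)D-c\one\le0$, that is, if and only if $c\ge\ch$. Likewise, $A_1$ solves it if and only if $c\le\cl$. This proves all but the last claim.

For $\cl<c<\ch$, each convex function $W_i$ has a positive maximum, attained at an endpoint $e_i$. There $R_i(e_i)\ge(1-\beta)W_i(e_i)>0$, so $e_0\ne e_1$. Since $W_0-W_1=A_1-A_0$ is strictly increasing, we must have $e_0=1$ and $e_1=0$.
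\end{proof}

\subsection{The Interchange Lemma}\label{sec:inter}

\begin{lem}\label{lem:inter}
Let $V$ be any convex Lipschitz function on $[0,1]$, let $B_0,B_1$ be affine, and let $s\in(0,1)$. Let $N_0,N_1$ be random persistent matrices such that $s\cdot N_1\le s\le s\cdot N_0$ almost surely and all row sums of $EN_0$ and $EN_1$ are below one. Put
\[
\Psi_i=(V-B_i)-E(V-B_i)^{N_i}.
\]
Suppose that $\nabla\Psi_0(s)=\nabla\Psi_1(s)=0$, that $\partial_H\Psi_0\ge0$ on $(0,s]$, and that $\partial_H\Psi_1\le0$ on $[s,1)$. Then $B_0=B_1$.
\end{lem}
\begin{proof}
Take $N_0$ and $N_1$ independent, and write $s_i=s\cdot N_i$. We first show that
\begin{equation}\label{eq:order}
s_1\le s_0\cdot N_1\le s_1\cdot N_0\le s_0 .
\end{equation}
The outer inequalities follow from monotonicity. If $s_1=0$ or $s_0=1$, the corresponding map is constant and the middle inequality is trivial. Otherwise (N1) gives
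\[
\ell(s_0\cdot N_1)\le\ell(s_1)+\ell(s_0)-\ell(s)\le\ell(s_1\cdot N_0).
\]

Let $\mu$ and $\mu^N$ be the Stieltjes measures of $\partial_HV$ and $\partial_HV^N$ on $(0,1)$, with no mass at the endpoints. They are finite and nonnegative. For $J=(x,x']$, write $J\cdot N=(x\cdot N,x'\cdot N]$. By (N2),
\[
\partial_HV^N(p)=N_{HH}\,\partial_HV(p\cdot N)+N_{HL}\,\partial_LV(p\cdot N).
\]
The last term is nonincreasing in $p$, so
\begin{equation}\label{eq:mass}
\mu^N(J)\le N_{HH}\,\mu(J\cdot N).
\end{equation}
The cases $x=0$ and $x'=1$ follow by taking limits.

Choose $\gamma<1$ larger than both $E(N_0)_{HH}$ and $E(N_1)_{HH}$. Put $m_i=(N_i)_{HH}+\gamma-E(N_i)_{HH}$, so that $m_i>(N_i)_{HH}$ and $Em_i=\gamma$. The increment of $\partial_H\Psi_i$ over $J$ is $\mu(J)-E\mu^{N_i}(J)$. By hypothesis it is nonpositive when $i=0$ and $J=(x,s]$, and when $i=1$ and $J=(s,x']$. In both cases \eqref{eq:mass} yields
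\[
\mu(J)\le E\big[m_i\,\mu(J\cdot N_i)\big].
\]
Apply this with $i=0$ to $J_1=(s_1,s]$, conditionally on $N_1$. Apply it with $i=1$ to $J_0=(s,s_0]$, conditionally on $N_0$. By \eqref{eq:order}, the intervals $J_0\cdot N_1$ and $J_1\cdot N_0$ are disjoint subsets of $J_0\cup J_1$. Hence
\begin{align*}
S:=E[m_0\mu(J_0)]+E[m_1\mu(J_1)]
&\le E\big[m_0m_1\big(\mu(J_0\cdot N_1)+\mu(J_1\cdot N_0)\big)\big]\\
&\le E\big[m_0m_1\big(\mu(J_0)+\mu(J_1)\big)\big]=\gamma S .
\end{align*}
Thus $S=0$. It follows that $\mu((s_1,s_0])=0$, and so $\nabla V(s_i)=\nabla V(s)$, almost surely. By (N2),
\[
0=\nabla\Psi_i(s)=(I-EN_i)\big(\nabla V(s)-B_i\big).
\]
The matrix $I-EN_i$ is invertible, so $B_0=\nabla V(s)=B_1$.
\end{proof}

\subsection{From Weak to Strict Cutoffs}\label{sec:strict}

Call $a$ a \emph{weak cutoff} if $R_0=0$ on $[0,a]$ and $R_1=0$ on $[a,1]$. For $s\in(0,1)$, define
\[
\tau^0_s=\min\{n\ge1:s\cdot\Pi^0_n\ge s\},\qquad \tau^1_s=\min\{n\ge1:s\cdot\Pi^1_n<s\}.
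\]
Let $N_i(s)$ be $\Pi^i_n$ evaluated at $n=\tau^i_s$. These matrices meet the requirements of Lemma~\ref{lem:inter}.

Let $a$ be a weak cutoff and $0<p\le s\le a$. Then $p\cdot\Pi^0_n<a$ for $1\le n<\tau^0_s$. With $N_0=N_0(s)$ and $B_0=A_0$, \eqref{eq:tele} therefore gives
\begin{equation}\label{eq:psi0}
\nabla\Psi_0(p)=\nabla R_0(p)\qquad\text{for }0<p\le s\le a .
\end{equation}

\begin{lem}\label{lem:trans}
At a weak cutoff $a\in(0,1)$, both one-sided derivatives of $\Delta$ are strictly positive.
\end{lem}
\begin{proof}
Both are nonnegative. Suppose the right derivative is zero. Take $s=a$, $N_i=N_i(a)$, and $B_i=A_i$. By \eqref{eq:psi0}, $\nabla\Psi_0=0$ on $(0,a]$. For $p\ge a$ and $n<\tau^1_a$ we have $p\cdot\Pi^1_n\ge a$, so $\Psi_1=0$ on $[a,1)$ by \eqref{eq:tele}. Lemma~\ref{lem:inter} gives $A_0=A_1$, contrary to \eqref{eq:label}. The claim for the left derivative is the mirror image.
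\end{proof}

Call the signals \emph{diffuse} if, for each $i$, all entries of $M_i$ are almost surely positive and the law of $p\cdot M_i$ has no atoms for any $p\in[0,1]$. Then $p\cdot M_i$ is almost surely an interior point at which $V$ is differentiable. Subgradients of uniformly convergent convex functions converge at such points. By (N2) and dominated convergence, $\Delta$ is then continuously differentiable on $[0,1]$, and $\Delta'$ is jointly continuous in $(p,c)$.

\begin{lem}\label{lem:ladder}
Suppose the signals are diffuse and $a\in(0,1)$ is a weak cutoff. Let $T_s=\min\{n:p_n\le s\}$. Then, for $0<s<p<1$,
\begin{equation}\label{eq:key}
R_1(s)\ \ge\ (1-\beta)\,\EE^1_p\sum_{n<T_s}\beta^nR_1(p_n)\ \ge\ (1-\beta)R_1(p).
\end{equation}
\end{lem}
\begin{proof}
We omit the superscript $1$ on $\Pi_n$, $\tau_s$, and $\EE_p$. For $s\in(0,1)$, put $\Lambda_sF=F-EF^{N_1(s)}$. The affine function $k_s=\Lambda_s1$ is at least $1-\beta$. Define
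\[
\zeta(s)=\frac{\Lambda_sW_1(s)}{k_s(s)}\ge0,\qquad F_s=\Lambda_s\big(W_1-\zeta(s)\big),\qquad \phi(s)=\partial_HF_s(s).
\]
By \eqref{eq:tele}, $(1-\beta)\zeta(s)$ is the average regret from monitoring until the belief falls below $s$. Note that $F_s(s)=0$. If $s\ge a$, then $\zeta(s)=0$ and $F_s=0$ on $[s,1]$, so $\phi(s)=0$. We will show that $\zeta$ is nonincreasing.

\medskip\noindent\textsc{Step 1:} \emph{Decomposition at record lows.}
Fix $p\in(0,1)$ and put $X_n=p\cdot\Pi_n$. Call $n\ge0$ a \emph{record} if $X_n<X_m$ for all $m<n$. After a record at $n$, the wait until the next record is $\tau_{X_n}$, computed from the subsequent matrices. Let $\tau$ be a stopping time that is a record whenever it is finite. Telescoping over successive records gives, for each constant $\kappa$, the identity of functions
\begin{equation}\label{eq:records}
(W_1-\kappa)-E(W_1-\kappa)^{\Pi_\tau}
=E\sum_{\substack{n<\tau\\ n\text{ a record}}}\Big[F_{X_n}+\big(\zeta(X_n)-\kappa\big)k_{X_n}\Big]^{\Pi_n}.
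\end{equation}
In this identity, $p$ serves only to define the records and the subscripts $X_n$. They are held fixed when we differentiate.

For $s\le p$, we may take $\tau=\tau_s$. Indeed, if $n<\tau_s<\infty$, then $s\cdot\Pi_n\ge s>s\cdot\Pi_{\tau_s}$. By (N1), the gap $\ell(X_n)-\ell(s\cdot\Pi_n)$ is nonnegative and nonincreasing in $n$. Hence $X_n>X_{\tau_s}$. With $\tau=\tau_s$ and $\kappa=\zeta(s)$, the left side of \eqref{eq:records} is $F_s$, and every $X_n$ in the sum lies in $[s,p]$.

\medskip\noindent\textsc{Step 2:} \emph{$\zeta$ is continuous on $(0,1)$, $\phi$ is continuous on $(0,a)$, and $\phi<0$ just below $a$.}
By \eqref{eq:tele} and (N2),
\[
\phi(s)=E\sum_{n<\tau_s}\big[\Pi_n\nabla R_1(s\cdot\Pi_n)\big]_H-\zeta(s)k_s(1),
\qquad k_s=(1-\beta)E\sum_{n<\tau_s}\Pi_n\one .
\]
For fixed $s$, almost surely $s\cdot\Pi_n\notin\{s,a\}$ for all $n\ge1$. Each indicator $\one_{\{n<\tau_s\}}$ is then locally constant in $s$. Since $R_1$ is continuously differentiable away from $a$, both continuity claims follow by dominated convergence. As $s\uparrow a$, $\zeta(s)$ and the terms with $n\ge1$ tend to zero. Thus $\phi(s)\to-(1-a)\Delta'(a)$, which is negative by Lemma~\ref{lem:trans}.

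\medskip\noindent\textsc{Step 3:} \emph{If $0\le b<a$ and $\phi<0$ on $(b,a)$, then $\zeta$ is nonincreasing on $(b,1)$.}
For $s\in(b,a)$, we have $F_s(p)<0$ for all $p$ slightly above $s$. Evaluate \eqref{eq:records} at $p$, with $\tau=\tau_s$ and $\kappa=\zeta(s)$. The terms $F_{X_n}^{\Pi_n}(p)$ vanish, so $\zeta$ takes a value below $\zeta(s)$ somewhere in $(s,p]$. Hence the minimum of $\zeta$ over any compact subinterval of $(b,a]$ is attained at its right endpoint. Since $\zeta=0$ on $[a,1)$, the claim follows.

\medskip\noindent\textsc{Step 4:} \emph{$\phi<0$ on $(0,a)$.}
Otherwise, by Step 2, $\phi$ has a largest zero $s$ in $(0,a)$ and is negative on $(s,a)$. Then $\nabla F_s(s)=0$. By Step 3 and continuity, $\zeta\le\zeta(s)$ on $[s,1)$. For $p\in(s,1)$, differentiating \eqref{eq:records} at $p$ gives
\[
\partial_HF_s(p)=E\sum_{\substack{n<\tau_s\\ n\text{ a record}}}
\Big[\Pi_n\nabla F_{X_n}(X_n)+\big(\zeta(X_n)-\zeta(s)\big)\Pi_nk_{X_n}\Big]_H .
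\]
The second term is nonpositive because $X_n\ge s$. For the first, the affine function $\nabla F_{X_n}(X_n)$ vanishes at $X_n$ and equals $\phi(X_n)\le0$ at $1$. It is therefore nonpositive on $[X_n,1]$. The $H$-row of $\Pi_n$ is proportional to the belief $1\cdot\Pi_n\ge X_n$, so the first term is nonpositive too. Hence $\partial_HF_s\le0$ on $[s,1)$.

Apply Lemma~\ref{lem:inter} with $N_i=N_i(s)$, $B_0=A_0$, and $B_1=A_1+\zeta(s)$. Here $\Psi_1=F_s$, and $\nabla\Psi_0=0$ on $(0,s]$ by \eqref{eq:psi0}, since $s<a$. We conclude that $A_1-A_0$ is constant, contrary to \eqref{eq:label}.

\medskip\noindent\textsc{Step 5:} \emph{Conclusion.}
By Steps 3 and 4, $\zeta$ is nonincreasing on $(0,1)$. Evaluate \eqref{eq:records} at $p$ with $\kappa=0$, and use the formula for $k_s$ in Step 2. This gives
\begin{equation}\label{eq:runmin}
\EE_p\sum_{n<\tau}\beta^nR_1(p_n)=(1-\beta)\,\EE_p\sum_{n<\tau}\beta^n\zeta\Big(\min_{0\le m\le n}p_m\Big).
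\end{equation}
For $\tau=\infty$, the left side is $W_1(p)$. Omitting $m=0$ from the minima with $n\ge1$ can only lower the right side. Hence $W_1(p)\ge(1-\beta)\zeta(p)+\beta\EE_pW_1(p_1)$, that is, $R_1\ge(1-\beta)\zeta$. For $\tau=T_s$, which is a record when finite, the right side of \eqref{eq:runmin} is at most $\zeta(s)$. These two bounds give the first inequality in \eqref{eq:key}. The second follows by keeping only the term $n=0$.
\end{proof}

\subsection{Existence and Monotonicity of the Cutoff}\label{sec:vary}

\paragraph{Diffuse signals.}
Let $\mathcal C$ be the set of costs in $(\cl,\ch)$ that admit a weak cutoff. Such a cutoff is interior by Lemma~\ref{lem:ends}. The set $\mathcal C$ is relatively closed because $\Delta$ is jointly continuous. It contains all costs just below $\ch$, because $\Delta'>0$ on $[0,1]$ at $c=\ch$.

It is also open. Let $c\in\mathcal C$ have weak cutoff $a$. Then $\Delta'(a)>0$ by Lemma~\ref{lem:trans}, so $R_1>0$ just below $a$. By \eqref{eq:key} and Lemma~\ref{lem:ends}, $\Delta<0$ on $[0,a)$. By the mirror image, $\Delta>0$ on $(a,1]$. Every function close enough to $\Delta$ in $C^1[0,1]$ also crosses zero exactly once, from below. Hence $\mathcal C=(\cl,\ch)$.

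\paragraph{General signals.}
Signals with $M_i=0$ never occur, so we may choose $\eta_i$ such that $M_i\neq0$ almost surely. For small $\varepsilon>0$, replace $M_i$ by
\[
G_\varepsilon M_iG_\varepsilon\diag(1+\varepsilon Z,\,1-\varepsilon Z),\qquad
G_\varepsilon=\begin{pmatrix}1-\varepsilon&\varepsilon\\ \varepsilon&1-\varepsilon\end{pmatrix},
\]
where $Z$ is independent and uniform on $[-1,1]$. The new problem is persistent and diffuse. As $\varepsilon\to0$, the matrices converge almost surely and in mean. Hence $D$, $\cl$, and $\ch$ converge. Since $V$ is Lipschitz and the Bellman operators are contractions of modulus $\beta$, the values and regrets converge uniformly.

Fix $c\in(\cl,\ch)$. Any limit point $a$ of the perturbed cutoffs is a weak cutoff, and it is interior by Lemma~\ref{lem:ends}. Inequality \eqref{eq:key} also survives. Its middle term is
\[
(1-\beta)\,E\sum_nR_1^{\Pi^1_n}(p)\,\one_{\{p\cdot\Pi^1_m>s\text{ for all }m\le n\}},
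\]
and each summand is lower semicontinuous in the matrices, so Fatou's lemma applies. Lemma~\ref{lem:trans} does not require diffuse signals. Combining it with \eqref{eq:key} and its mirror image, we find $\nu>0$ such that
\begin{equation}\label{eq:linear}
\frac{\Delta(p)}{p-a}\ge\nu\qquad\text{for all }p\ne a .
\end{equation}
Thus $\hat p(c)=a$ is the unique zero of $\Delta$. It is continuous in $c$ because $\Delta$ is jointly continuous. By Lemma~\ref{lem:ends}, it tends to $0$ as $c\downarrow\cl$ and to $1$ as $c\uparrow\ch$.

\paragraph{Strict monotonicity.}
It remains to show that $\hat p$ is injective. Suppose $\hat p(c_1)=\hat p(c_2)=a$ with $c_1<c_2$. We may take $c_2$ to be the largest cost with cutoff $a$. Indicating the cost by a superscript, put
\[
\tilde c=(1+\varepsilon)c_2-\varepsilon c_1,\qquad \tilde V=(1+\varepsilon)V^{c_2}-\varepsilon V^{c_1},\qquad
\tilde V_i=u_i-\tilde c\,i+\beta E\tilde V^{M_i}.
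\]
By linearity, $\tilde V=\tilde V_0$ on $[0,a]$, $\tilde V=\tilde V_1$ on $[a,1]$, and
\[
\tilde V_1-\tilde V_0=(1+\varepsilon)\Delta^{c_2}-\varepsilon\Delta^{c_1}.
\]
The function $\Delta^{c_1}$ is Lipschitz and vanishes at $a$. By \eqref{eq:linear}, $\tilde V_1-\tilde V_0$ therefore has the sign of $p-a$ for small $\varepsilon>0$. So $\tilde V$ solves the Bellman equation at the cost $\tilde c>c_2$, with cutoff $a$. This contradicts the choice of $c_2$. \qed

\section{Proof of Theorem~\ref{thm:ct}}\label{app:ct}

We restrict the principal to a grid of decision times and show that the resulting cutoffs converge. We then verify that the limit describes the unrestricted problem.

\subsection{Decisions on a Grid}

Under a reference probability, let $Z$ be a Brownian motion and let $C_1,\dots,C_K$ be unit-rate Poisson processes, all independent. The standard unnormalized filter for action $i$ is $(p,1-p)M_i(t)$, where $M_i(0)=I$ and
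\[
dM_i=M_i(t-)\Big[Q_i\,dt+\diag(\sigma_i,0)\,dZ+\sum_k\big(\diag(\lambda^i_{Hk},\lambda^i_{Lk})-I\big)(dC_k-dt)\Big].
\]
The entries of $M_i(t)$ are nonnegative, and $EM_i(t)=e^{tQ_i}$. Between alarms the determinant solves a scalar linear equation and keeps its sign. An alarm multiplies it by $\lambda^i_{Hk}\lambda^i_{Lk}\ge0$. Hence $M_i(t)$ is persistent.

Let $\delta$ run through the numbers $2^{-n}$. Require $y_t\in\{0,1\}$ to be constant between multiples of $\delta$. This is a periodic problem with matrices $M_i(\delta)$, discount factor $\beta=e^{-r\delta}$, and period cost $c(1-\beta)/r$. Its functions $A_i$ are those of the continuous-time problem. Its values $V^\delta$ are convex and uniformly Lipschitz in $p$ and $c$, and they increase as the grid is refined. They thus converge uniformly in $p$ to a convex Lipschitz function $V$. Put $W_i=V-A_i$.

Theorem~\ref{thm:dt} gives cutoffs $a^\delta(c)$, which we set to $0$ or $1$ when a constant action is optimal. They are nondecreasing in $c$. The costs at which they reach $0$ and $1$ converge to the numbers $\cl$ and $\ch$ of Theorem~\ref{thm:ct}. Inequality \eqref{eq:key} holds at every cost, because $R_1^\delta$ is nonincreasing when a constant action is optimal.

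\subsection{The Limit Cutoff}

Since $R_i^\delta\ge0$, passing to the limit shows that $e^{-rt}W_i(p_t)$ is a supermartingale under constant action $i$. For $s\in(0,1)$, now let $T_s=\inf\{t:p_t\le s\}$, and define
\[
\theta_1(s)=\sup_{s<p<1}\Big\{W_1(p)-\EE^1_p\big[e^{-rT_s}W_1(p_{T_s})\big]\Big\}\ge0 .
\]
Define $\theta_0(s)$ as its mirror image, using $W_0$, action $0$, priors below $s$, and the first time at which $p_t\ge s$.

Round $T_s$ up to the grid and apply \eqref{eq:tele}. By right-continuity of the belief, the expression in braces is the limit of $\EE^1_p\sum_{n\delta<T_s}\beta^nR^\delta_1(p_{n\delta})$. This sum vanishes if $a^\delta<s$. By \eqref{eq:key}, it is at most $R_1^\delta(x)/(1-\beta)$ for every $x\le s$. Therefore
\begin{gather}
\theta_1(s)=0\quad\text{if }s>\liminf_{\delta\to0}a^\delta,\label{eq:thetazero}\\
\liminf_{\delta\to0}\ \min_{x\le s}\frac{R^\delta_1(x)}{1-\beta}\ge\theta_1(s).\label{eq:thetabound}
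\end{gather}
The mirror images hold for $\theta_0$.

\begin{lem}\label{lem:nogap}
There are no beliefs $0<b_1<b_0<1$ with $\theta_1(b_1)=\theta_0(b_0)=0$.
\end{lem}
\begin{proof}
Suppose there are, and choose $b_1<s<s'<b_0$. Put
\[
\tau^1=\inf\{t:s\cdot M_1(t)\le b_1\},\qquad \tau^0=\inf\{t:s\cdot M_0(t)\ge s'\}.
\]
Let $N_i=e^{-r\tau^i}M_i(\tau^i)$, with $N_i=0$ if $\tau^i=\infty$. Then $s\cdot N_1\le s\le s\cdot N_0$. The row sums of $EN_i$ are below one because $\tau^i>0$. Define $\Psi_i$ as in Lemma~\ref{lem:inter}, with $B_i=A_i$.

From any $p\in[s,1)$, the belief under action $1$ stays above $b_1$ before $\tau^1$. Optional stopping gives $0\le\Psi_1(p)\le\theta_1(b_1)=0$. From any $p>0$ with $\ell(p)<\ell(s)+\ell(b_0)-\ell(s')$, the belief under action $0$ stays below $b_0$ before $\tau^0$, by (N1). Hence $\Psi_0=0$ on an open interval containing $(0,s]$. Lemma~\ref{lem:inter} gives $A_0=A_1$, contrary to \eqref{eq:label}.
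\end{proof}

By \eqref{eq:thetazero}, its mirror image, and Lemma~\ref{lem:nogap}, $a^\delta(c)$ converges to a limit $\hat p(c)$. For the same reasons, $\theta_1$ is zero above $\hat p(c)$ and positive below it, while $\theta_0$ is zero below and positive above.

The function $\hat p$ is nondecreasing because each $a^\delta$ is. To prove continuity, suppose $c_n\to c$ and $\hat p(c_n)<s<\hat p(c)$. Then $\theta_1(s)=0$ at each $c_n$. Since $W_1$ is Lipschitz in the cost, $\theta_1(s)=0$ at $c$ as well, a contradiction. The other direction is the mirror image. It follows that $\hat p=0$ for $c\le\cl$ and $\hat p=1$ for $c\ge\ch$.

\subsection{Verification}

\paragraph{An upper bound for all policies.}
Fix $s\in(0,\hat p)$. Let $g_1$ be a Lipschitz function that is positive on $[0,s)$, zero on $[s,1]$, and at most $r\theta_1(s)/2$. If $\hat p=0$, take $g_1=0$. Choose $g_0$ symmetrically, for some $s'\in(\hat p,1)$. By \eqref{eq:thetabound}, $R_i^\delta\ge(1-\beta)g_i/r$ for small $\delta$. Summing as in \eqref{eq:tele} and letting $\delta\to0$ gives, for dyadic $h>0$,
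\begin{equation}\label{eq:super}
W_i-e^{-rh}EW_i^{M_i(h)}\ge\int_0^he^{-rt}Eg_i^{M_i(t)}\,dt .
\end{equation}

We smooth this inequality. Let $S_v=\diag(e^v,1)$, let $\varphi_\varepsilon$ be a smooth probability density supported in $[-\varepsilon,\varepsilon]$, and put $F_\varepsilon=\int F^{S_v}\varphi_\varepsilon(v)\,dv$. As functions of log-odds, $\partial_HV_\varepsilon$ and $\partial_LV_\varepsilon$ are convolutions of bounded monotone functions with smooth kernels. Hence $V_\varepsilon\in C^1[0,1]\cap C^2(0,1)$, the function $p(1-p)V_\varepsilon''$ is bounded, and $\mathcal L_iV_\varepsilon$ extends continuously to $[0,1]$. Property \eqref{eq:mart} holds for $V_\varepsilon$: apply it to $V_\varepsilon(\nu+(1-2\nu)p)$, let $\nu\downarrow0$, and use bounded convergence. The same is true of $W_{i,\varepsilon}$, which differs from $V_\varepsilon$ by an affine function.

The matrix $S_vM_i(h)-M_i(h)S_v$ involves only the off-diagonal entries of $M_i(h)$, multiplied by $\pm(e^v-1)$. Its expected norm is therefore $O(\varepsilon h)$ for $|v|\le\varepsilon$. Evaluate \eqref{eq:super} at $qS_v$. Since $W_i$ is Lipschitz, we may replace $W_i(qS_vM_i(h))$ by $W_i(qM_i(h)S_v)$ at an expected cost of $O(\varepsilon h)$. Integrate over $v$, divide by $h$, and let $h\to0$. We obtain $(r-\mathcal L_i)W_{i,\varepsilon}\ge g_i-O(\varepsilon)$, uniformly on $[0,1]$.

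The affine function $A_{i,\varepsilon}$ is within $O(\varepsilon)$ of $A_i$, and $(r-\mathcal L_i)A_i=u_i-ci$. Hence
\[
(r-\mathcal L_i)V_\varepsilon\ge u_i-ci+g_i-O(\varepsilon),\qquad i=0,1 .
\]
Weight these two inequalities by $1-y_t$ and $y_t$, apply \eqref{eq:mart}, and let $\varepsilon\to0$. The payoff of any policy is then at most
\begin{equation}\label{eq:upper}
V(p_0)-\EE\int_0^\infty e^{-rt}\big[y_tg_1(p_t)+(1-y_t)g_0(p_t)\big]\,dt .
\end{equation}

\paragraph{A policy that attains $V(p_0)$.}
Let $(p^\delta,y^\delta)$ be optimal on the grid, with $p^\delta_t$ the posterior at all times $t$. Put $Y^\delta_t=\int_0^ty^\delta_h\,dh$. The drift of $p^\delta$ and the rate of its predictable quadratic variation are bounded uniformly in $\delta$. By Aldous's criterion, the processes $p^\delta$ are tight in the Skorokhod topology. The processes $Y^\delta$ are nondecreasing and $1$-Lipschitz. Take a weak limit $(p,Y)$ along a subsequence, and let $y_t$ be the upper left derivative of $Y$.

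For continuous $F$, the integrals $\int_0^tF(p_h)\,dh$ and $\int_0^tF(p_h)\,dY_h$ are continuous functionals of such pairs $(p,Y)$. The generator and the flow payoff are affine in $y$, with coefficients that are continuous in $p$. Hence \eqref{eq:mart} and the payoff both pass to the limit. So $(p,y)$ is a policy with payoff $\lim V^\delta(p_0)=V(p_0)$. With \eqref{eq:upper}, this proves (i).

\paragraph{The form of optimal policies.}
For every optimal policy, the integral in \eqref{eq:upper} must vanish. Letting $s\uparrow\hat p$ and $s'\downarrow\hat p$ along sequences gives (ii).

If $\sigma_0=\sigma_1=0$, then \eqref{eq:mart} implies that the belief has finitely many jumps in bounded time and satisfies $\dot p_t=f(p_t,y_t)$ between them. The derivative of an absolutely continuous function vanishes almost everywhere on each level set. This gives (iii). \qed

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

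In the homogeneous notation of Appendix~\ref{app:dt}, we have $V\ge0$ and
\begin{align*}
V_0(q_H,q_L)&=\beta V(q_L,q_H),\\
V_1(q_H,q_L)&=q_H-c(q_H+q_L)+\tfrac{\beta}{91}\big[V(55q_L,66q_H)+V(36q_L,25q_H)\big].
\end{align*}
Here $\cl=0$ and $\ch=1$, so Lemma~\ref{lem:ends} gives $\Delta(0)<0<\Delta(1)$ for all $c\in(0,1)$. Suppose the proposition fails along a sequence $\beta\to1$. For these $\beta$ and all $c\in(0,1)$,
\begin{equation}\label{eq:sc}
\Delta(p')>0\quad\text{implies}\quad\Delta\ge0\text{ on }[p',1].
\end{equation}

Let $c_\beta\in(0,1]$ be the smallest cost at which $V(6,5)=0$. We claim that $c_\beta\to1$. Fix $c<1$, and note that the state is the same in all even periods. Choose $n$ so that $n$ alarms raise the belief from $6/11$ to above $c$. The principal can monitor in the first $n$ even periods, and then in all later even periods if and only if she saw $n$ alarms. The payoff of this plan tends to infinity as $\beta\to1$, which proves the claim.

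For $0<c<c_\beta$, the larger of $V(6,5)$ and $V(5,6)$ is positive, so it exceeds $\beta$ times the other. Monitoring is strictly optimal at the corresponding belief. By \eqref{eq:sc}, $V=V_1$ on $[6/11,1]$, and by continuity this remains true at $c=c_\beta$.

Now set $c=c_\beta$. Since $0=V(6,5)\ge\beta V(5,6)$, we have $V(5,6)=0$. Convexity then gives $V(1,1)=0$. Monitoring is optimal at $(6,5)$ and at $(36,25)$, and it is feasible at $(5,6)$. Hence
\begin{align*}
0=V(6,5)&=6-11c+\tfrac{11\beta}{91}V(25,36),\\
\beta V(25,36)\le V(36,25)&=36-61c+\tfrac{11\beta}{91}V(125,216),\\
0=V(5,6)&\ge5-11c+\tfrac{\beta}{91}V(216,125)\ge5-11c+\tfrac{\beta^2}{91}V(125,216).
\end{align*}
Let $\beta\to1$, so that $c\to1$. The first line gives $V(25,36)\to455/11$. The second then gives
\[
\liminf\tfrac1{91}V(125,216)\ge\tfrac1{11}\Big(25+\tfrac{455}{11}\Big)=\tfrac{730}{121}.
\]
The third line now yields $0\ge-6+\tfrac{730}{121}=\tfrac4{121}$, a contradiction. \qed

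\end{document}
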